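# High-contrast Mumford–Shah energies: the critical cell formula, and homogenization without extension operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pellet, Scardia and Zeppieri homogenized a brittle matrix containing periodic weak cubes. In the critical regime they obtained convergence only along subsequences, with an unidentified bulk density. We prove convergence of the whole sequence and give a cell formula. The theorem holds for every stationary ergodic weak phase of finite specific surface for which the energies are equicoercive. This includes Poisson inclusions of small intensity, and periodic connected matrices without any Lipschitz assumption. We also prove that the critical density is $C^{1,1}$, that no finite periodic cell computes it, and, for polyhedral inclusions, we find its exact constant term at large strain.

## 1. Introduction and results

Let $n\ge2$, let $\Omega\subset\mathbb R^n$ be a bounded Lipschitz domain, and write $H=\mathcal H^{n-1}$. Let $E\subset\mathbb R^n$ be closed (the *weak phase*) and let $P=\mathbb R^n\setminus E$ (the *matrix*). Define
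$$
F_{\varepsilon,\beta}(u)=\int_\Omega|\nabla u|^2dx+H(S_u\cap\varepsilon P)+\beta H(S_u\cap\varepsilon E)
$$
for $u\in GSBV^2(\Omega)\cap L^1(\Omega)$, and $F_{\varepsilon,\beta}=+\infty$ elsewhere in $L^1(\Omega)$. We consider positive sequences $\varepsilon_k,\beta_k\to0$ with
$$\beta_k/\varepsilon_k\to\ell\in[0,\infty],$$
and write $F_k=F_{\varepsilon_k,\beta_k}$, $P_k=\varepsilon_kP$, $E_k=\varepsilon_kE$. We say that $u_k\to u$ *in the matrix* if $\int_{\Omega\cap P_k}|u_k-u|\to0$. This is the convergence used in [PSZ1].

### Previous results

Pellet, Scardia and Zeppieri [PSZ1] treat $E=[-\frac14,\frac14]^n+\mathbb Z^n$. They prove that a subsequence of $F_k$ Γ-converges to
$$\int_\Omega f^\ell_{\rm hom}(\nabla u)\,dx+\int_{S_u}\hat g(\nu_u)\,dH,$$
with $f^0_{\rm hom}=\hat f$ and $f^\infty_{\rm hom}=|\cdot|^2$. Here $\hat f,\hat g$ are the densities for the perforated domain [FGP, CS, BF].

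For $0<\ell<\infty$ they give no formula and leave open whether $f^\ell_{\rm hom}$ depends on the subsequence. Their results in this regime are that $\hat f\le f^\ell_{\rm hom}\le\min\{|\cdot|^2,\hat f+C\ell\}$, that $f^\ell_{\rm hom}$ is not 2-homogeneous, and that it equals $|\xi|^2$ near $0$.

Scardia [S] had found a critical cell formula for a different model, with separated periodic inclusions in an *unbreakable* matrix.

In random media, uniformly coercive free-discontinuity energies are homogenized in [CDSZ]. Perforated domains are treated in [PSZ2], with more general integrands than ours, but only for balls of bounded radius at a fixed minimal distance. That paper asks whether the minimal distance can be relaxed. For a planar lattice model with random defects, see [BP].

### New results

Let $Y=(0,1)^n$ and $Q_T=TY$. Let $E$ be a random closed set whose law is invariant and ergodic under $\mathbb Z^n$-translations. Periodic sets are a special case. We assume:

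**(A)** $\theta:=\mathbb E|P\cap Y|>0$ and $s:=\mathbb E\,H(\partial E\cap[0,1)^n)<\infty$.

**(C)** Almost surely the following holds. If $\varepsilon_k\to0$, and $Z_k$ are sets of finite perimeter contained in a fixed ball with $\sup_kH(\partial^*Z_k\cap P_k)<\infty$, then a subsequence of $\chi_{Z_k}$ converges in the matrix on that ball.

Put $X(A)=SBV^2(A)\cap L^\infty(A)$. We say that $v$ has *no matrix cracks* if $H(S_v\cap P)=0$, with $P_k$ in place of $P$ after rescaling. With the convention $\infty\cdot0=0$, define
$$
m_\ell(\xi,A)=\inf\Big\{\int_A|\nabla v|^2+\ell H(S_v):\ v\in X(A),\ H(S_v\cap P)=0,\ v=\xi\cdot x\text{ near }\partial A\Big\},
$$
$$
t_\delta(\nu,A)=\inf\big\{|Dv|(A\cap P)+\delta|Dv|(A):\ v\in BV(A),\ v=\nu\cdot x\text{ near }\partial A\big\},
$$
$$
f_\ell(\xi)=\inf_{T\in\mathbb N}\frac{\mathbb E\,m_\ell(\xi,Q_T)}{T^n},\qquad
g_\delta(\nu)=\inf_{T\in\mathbb N}\frac{\mathbb E\,t_\delta(\nu,Q_T)}{T^n},\qquad g=g_0 .
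$$
These infima are also the almost sure limits as $T\to\infty$; see (2) below.

**Theorem 1.** Assume (A) and (C). Then $f_\ell$ is convex, and for some $c>0$,
$$c|\xi|^2\le f_\ell(\xi)\le|\xi|^2=f_\infty(\xi),\qquad c|\nu|\le g(\nu)\le|\nu|.$$
Almost surely, the following hold for every $\Omega$, every $\ell\in[0,\infty]$ and all sequences $\varepsilon_k,\beta_k$ as above.

1. Every sequence with $\sup_k(\|u_k\|_\infty+F_k(u_k))<\infty$ has a subsequence converging in the matrix.
2. The whole sequence $F_k$ Γ-converges, both in $L^1(\Omega)$ and for convergence in the matrix, to
$$
F^\ell(u)=\int_\Omega f_\ell(\nabla u)\,dx+\int_{S_u}g(\nu_u)\,dH\qquad(+\infty\text{ if }u\notin GSBV^2(\Omega)).
$$
3. The perforated energies $\int_{\Omega\cap P_k}|\nabla u|^2+H(S_u\cap P_k)$ Γ-converge to $F^0$ in both senses.

Condition (C) is necessary for assertion 1: take $u_k=\chi_{Z_k}$ and $\beta_k$ small enough. It cannot be replaced by connectedness of $P$; see the example in Section 6.

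**Theorem 2.** Conditions (A) and (C) hold in each of these cases.

- **(a)** $E$ is periodic, $P$ is nonempty and connected, and $H(\partial E\cap\overline Y)<\infty$.
- **(b)** $E$ is a union of closed balls with radii at most $R$ and mutual distances at least $d>0$.
- **(c)** $P$ is the unbounded component of the complement of the closed balls of radius $1/4$ centred at a Poisson process of sufficiently small intensity.

By case (a), every subsequential density in [PSZ1] equals $f_\ell$, which is Scardia's density. This settles the question left open there. Case (a) also allows weak fibres, connected weak networks, weak interfaces and cusps. In case (c) the inclusions have no minimal distance and no maximal size. Theorem 1(3) therefore also removes the separation assumption of [PSZ2] for the Mumford–Shah energy.

For periodic $E$, define the $T$-cell formula
$$
f^{\rm per}_{\ell,T}(\xi)=T^{-n}\inf_z\Big\{\int_{Q_T}|\xi+\nabla z|^2+\ell H(S_z\cap[0,T)^n)\Big\},
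$$
where $z$ is $T\mathbb Z^n$-periodic, locally in $X$, and has no matrix cracks.

**Theorem 3.** Assume (A) and (C), and let $0<\ell<\infty$.

1. We have $f_\ell(\xi)=\ell f_1(\xi/\sqrt\ell)$ and $f_0\le f_\ell\le f_0+s\ell$. The function $f_\ell$ is $C^{1,1}$, with $0\le D^2f_\ell\le2I$. The map $\ell\mapsto f_\ell(\xi)$ is continuous on $[0,\infty]$.
2. In case (a) there is $c>0$ such that $f_\ell(\xi)=|\xi|^2$ whenever $|\xi|^2\le c\ell$. In case (c), by contrast, $f_\ell(\xi)<|\xi|^2$ for every $\xi\ne0$.
3. In case (a), if $|E|>0$, then $f^{\rm per}_{\ell,T}$ is nonconvex for every $T\in\mathbb N$. Hence no finite cell gives $f_\ell$.
4. If $E=K+\mathbb Z^n$, where $K\subset Y$ is a compact convex polytope with nonempty interior, then
$$\lim_{|\xi|\to\infty}\big(f_\ell(\xi)-f_0(\xi)\big)=\ell H(\partial K).$$
For the cubes of [PSZ1] this limit is $n2^{2-n}\ell$.

### Method

The difficulty is to show that sparse matrix cracks do not lower the bulk energy. We construct bounded stationary divergence-free fields carried by the matrix and use them as loads in a Neumann cell problem. On a fixed cube, matrix cracks disappear from this problem by compactness. On large cubes, the problem computes the convex conjugate of $f_\ell$.

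Several ideas come from elsewhere. Pairing Dirichlet and Neumann quantities follows Armstrong and Smart [AS]. The flows come from continuous max-flow/min-cut duality [St]. Total-variation cell formulas for surface tension appear in Chambolle and Thouroude [ChT]. Lemma 7 adapts the chain-rule argument of Alberti and Mantegazza [AM], and Lemma 8 uses the blow-up method of Fonseca and Müller [FM].

## 2. Preliminaries

Unless stated otherwise, cubes are open and parallel to the axes. We use the standard theory of $BV$ from [AFP].

**Ambrosio's theorem** [AFP, Theorems 4.7–4.8]. For bounded open $A$, the set
$$\{v\in X(A):\|v\|_\infty+\|\nabla v\|_2+H(S_v)\le R\}$$
is compact in $L^1$. Along convergent sequences in this set, the gradients converge weakly in $L^2$, and $H(S_v\cap U)$ is lower semicontinuous for each open $U$.

**Extension by zero.** By (A), $\partial E$ almost surely has locally finite $H$-measure. If $v\in BV(A\cap P)$ is bounded, then $v\chi_P\in BV(A)$. Indeed, cover $\partial E\cap\overline A$ by finitely many balls of arbitrarily small total volume and bounded total perimeter, set $v\chi_P=0$ on them, and pass to the limit (compare [AFP, Proposition 4.4]). Sets of finite $H$-measure carry no Cantor part. So $v\in X(A\cap P)$ implies $v\chi_P\in X(A)$, with jump set in $S_v\cup\partial E$.

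**Measurability.** Give closed sets the Fell topology. If $E^j\to E$, every compact subset of $\mathbb R^n\setminus E$ eventually misses $E^j$. Hence $(v,E)\mapsto H(S_v\setminus E)$ is lower semicontinuous for $v$ in Ambrosio's compact classes. The same holds for $|Dv|(A\setminus E)$ on bounded subsets of $BV$.

Restrict any of our cell problems on a cube to such a class, with the boundary condition, if any, imposed within distance $1/R$ of $\partial A$. Its value is then lower semicontinuous in $E$, and jointly in $(E,\sigma)$ when a field $\sigma\in L^2$ appears, as in (6). Taking the infimum over $R\in\mathbb N$ proves measurability.

**Ergodic theorems.** For integrable $W$, almost surely, $\varepsilon^n\sum_{y\in\mathbb Z^n\cap A/\varepsilon}W(E-y)\to|A|\,\mathbb EW$ for every cube $A$. A jointly measurable field $b$ is *stationary* if $b(E-y,x)=b(E,x+y)$ for $y\in\mathbb Z^n$. Its mean is $\langle b\rangle=\mathbb E\int_Yb$. For bounded stationary $b$, almost surely,
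$$
b(\cdot/\varepsilon)\overset*\rightharpoonup\langle b\rangle,\qquad \chi_{\varepsilon P}\overset*\rightharpoonup\theta,\qquad \varepsilon H(A\cap\varepsilon\partial E)\to s|A|. \tag{1}
$$

The set functions $m_\ell(\xi,\cdot)$ and $t_\delta(\nu,\cdot)$ are stationary, subadditive and bounded by a multiple of the volume. The subadditive ergodic theorem [AK, DM] gives, almost surely and for every cube $A$,
$$
\varepsilon^nm_\ell(\xi,A/\varepsilon)\to|A|f_\ell(\xi),\qquad\varepsilon^nt_\delta(\nu,A/\varepsilon)\to|A|g_\delta(\nu). \tag{2}
$$

Adding linear functions to competitors shows that $(m_\ell/|A|)^{1/2}$ is 1-Lipschitz in $\xi$ and that $t_\delta/|A|$ is $(1+\delta)$-Lipschitz in $\nu$. Multiplying competitors by constants gives
$$m_\ell(\xi,A)=\ell\, m_1(\xi/\sqrt\ell,A)\qquad(0<\ell<\infty). \tag{3}$$
Thus one null set serves in (2) for all $\xi,\nu,\ell$ and all rational $\delta$. Below we discard only countably many further null sets, none depending on $\Omega$, $\ell$ or the sequences.

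The following facts are immediate. The functions $f_\ell$ and $g$ are continuous, $f_\ell\le|\cdot|^2=f_\infty$, and $g\le|\cdot|$. The function $g$ is even and 1-homogeneous. By exchanging infima, $g_\delta\downarrow g$ as $\delta\downarrow0$, and $f_\lambda\downarrow f_\ell$ as $\lambda\downarrow\ell<\infty$.

## 3. Upper bound and compactness

**Proposition 4.** For every $u\in L^1(\Omega)$ there are $u_k\to u$ in $L^1$ with $\limsup F_k(u_k)\le F^\ell(u)$. If $u\in H^1\cap L^\infty$, they can be chosen with no matrix cracks and with $\|u_k\|_\infty\le\|u\|_\infty$.

*Proof.* Fix $\eta>0$. Write $F_k(\cdot\,;A)$ for the energy in $A$.

*Bulk pieces.* Let $u$ be affine on a cube $A$. If $\ell<\infty$, rescale almost minimizers of $m_\lambda(\nabla u,A/\varepsilon_k)$, with $\lambda>\ell$ close to $\ell$, and truncate them to the range of $u$ on $A$. If $\ell=\infty$, keep $u$. By (2) we obtain $u_k$ with no matrix cracks, equal to $u$ near $\partial A$, such that
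$$|u_k-u|\le\operatorname{osc}_Au,\qquad\limsup F_k(u_k;A)\le(f_\ell(\nabla u)+\eta)|A|.$$

*Surface pieces.* Let $V$ be an $(n-1)$-cube in a plane $\{\nu\cdot x=a\}$, where $|\nu|=1$. Let $B$ be the interior of $V+[-h,h]\nu$. Fill $B$, up to a small volume, with finitely many disjoint cubes. Use rescaled almost minimizers of $t_\delta$ in these cubes and $\nu\cdot x$ elsewhere. For small $\delta>0$ this gives $w_k$, equal to $\nu\cdot x$ near $\partial B$, with
$$\limsup\int_B(\chi_{P_k}+\delta)\,d|Dw_k|\le(g(\nu)+\eta)\,2h\,H(V).$$
Eventually $\beta_k\le\delta$. By the coarea formula there are levels $t_k\in(a-h,a+h)$ for which $Z_k=\{w_k>t_k\}$ satisfies
$$\limsup F_k(\chi_{Z_k};B)\le(g(\nu)+\eta)H(V).$$
The trace of $\chi_{Z_k}$ is $1$ on the top of $B$ and $0$ on the bottom.

*Assembly.* The Γ-limsup is lower semicontinuous, so by truncation we may assume $u\in X(\Omega)$. By the theorem of Cortesani and Toader [CT], such a $u$ is an $L^1$-limit of functions whose jump set is essentially closed and polyhedral and which are $W^{2,\infty}$ off its closure. Their gradients converge in $L^2$, and the limsup of their surface energies is at most that of $u$. So we may assume that $u$ has this form.

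Cover $S_u$, up to measure $\eta$, by finitely many disjoint closed $(n-1)$-cubes $V_i\subset\Omega$ near which $\overline{S_u}$ is a hyperplane. For small $h$ the corresponding boxes $B_i$ have disjoint closures in $\Omega$, and these meet $\overline{S_u}$ only in $V_i$. Let $u^\pm$ be the Lipschitz functions obtained by reflecting $u$ from the two halves of $B_i$. In $B_i$ use $u^+\chi_{Z_k}+u^-(1-\chi_{Z_k})$. The bulk energy in the boxes, the jumps on their lateral faces and the $L^1$ error are $O(h)$.

Fill the complement of $\overline{S_u}\cup\bigcup\overline{B_i}$ in $\Omega$, up to volume $\eta$, with disjoint cubes of side $\rho$. In each, use a cutoff to replace $u$ by its first-order Taylor polynomial on the concentric cube of side $(1-\eta)\rho$. This changes the gradient by $O(\rho/\eta)$. Insert the bulk pieces in the smaller cubes.

Let $k\to\infty$, $\rho\to0$, $h\to0$ and $\eta\to0$, in this order, and take a diagonal sequence. If $u\in H^1\cap L^\infty$, approximate by smooth functions, use only bulk pieces, and truncate. ∎

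**Lemma 5.** If $u_k\in BV(\Omega)$ and $\|u_k\|_\infty+|Du_k|(\Omega\cap P_k)$ is bounded, then a subsequence converges in the matrix. Moreover, $g(\nu)>0$ for $\nu\ne0$.

*Proof.* Normalize so that $0\le u_k\le1$, and extend by zero outside $\Omega$. For $J\in\mathbb N$, the coarea formula gives levels $t_{k,j}\in(\frac{j-1}J,\frac jJ)$ whose superlevel sets have finite perimeter, and perimeter at most $CJ$ in $P_k$. The functions
$$u_k^J=J^{-1}\sum_{j=1}^J\chi_{\{u_k>t_{k,j}\}}$$
satisfy $|u_k^J-u_k|\le1/J$. By (C), along one subsequence they converge in the matrix to some $u^J$, for every $J$. By (1), $(u^J)$ is Cauchy in $L^1$. Along that subsequence, $u_k$ converges in the matrix to $\lim_Ju^J$.

Suppose $g(\nu)=0$ with $\nu\neq0$. On $Y$, the functions $w_j=\chi_{\{\sin(j\nu\cdot x)>0\}}$ have $F^\ell(w_j)=0$. By Proposition 4 and (1), we can choose $k_j\to\infty$ and $0\le u_j\le1$ with
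$$F_{k_j}(u_j)\le1,\qquad\|u_j-w_j\|_1\to0,\qquad(\chi_{P_{k_j}}-\theta)w_j\overset*\rightharpoonup0.$$
By the first part, a subsequence of $w_j$ converges in the matrix. Taking weak limits shows that its limit is $1/2$. This is impossible, because $|w_j-1/2|=1/2$ and $\theta>0$. ∎

This proves Theorem 1(1) and the lower bound on $g$.

## 4. Stationary flows

A *flow with bound $\Lambda$* is a stationary vector field $\sigma$ such that, almost surely, $|\sigma|\le\Lambda\chi_P$ and
$$
\Big|\int\sigma\cdot\nabla z\,dx\Big|\le\Lambda\,|D^sz|(P)\quad\text{for all compactly supported }z\in BV(\mathbb R^n). \tag{4}
$$
Flows form a vector space. Cracks in $E$ do not contribute to the right side of (4).

**Proposition 6.** For every $\nu$ there is a flow with bound $1$ and $\langle\sigma\rangle\cdot\nu\ge g(\nu)$.

*Proof.* *Step 1: continuous weights.* Fix $T\in\mathbb N$ and put $Q'=(-1,T+1)^n$. Let
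$$b_j(x)=\min\{1,j\operatorname{dist}(x,E)\},\qquad r_j=\inf_{\phi\in C_c^\infty(Q_T)}\int_{Q_T}b_j|\nu+\nabla\phi|.$$
The sequence $r_j$ is nondecreasing and bounded. Take almost minimizers $\phi_j$, and truncate $\nu\cdot x+\phi_j$ to the range of $\nu\cdot x$ on $Q'$. On each compact subset of $P$, eventually $b_j=1$. So a subsequence converges in $L^1_{\rm loc}(Q'\cap P)$ to a bounded $v$, equal to $\nu\cdot x$ outside $Q_T$, with
$$|Dv|(Q'\cap P)\le\lim r_j+CT^{n-1}.$$
By extension by zero, $\nu\cdot x+(v-\nu\cdot x)\chi_P$ is admissible for $t_0(\nu,Q')$. By monotone convergence we can therefore fix $j$ with
$$\mathbb Er_j\ge T^ng(\nu)-C'T^{n-1}.$$

*Step 2: duality on a cube.* Consider vector fields in $L^1(b_j\,dx\,d\mathbb P)$, with $x\in Q_T$. Take the span of the fields $\chi_G\nabla\phi$, where $G$ is an event and $\phi\in C_c^\infty(Q_T)$. Its distance from the constant field $\nu$ is at least $\mathbb Er_j$. The Hahn–Banach theorem gives a measurable field $\tau$ with
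$$|\tau|\le b_j,\qquad\operatorname{div}\tau=0\text{ in }Q_T\text{ almost surely},\qquad\mathbb E\int_{Q_T}\tau\cdot\nu\ge\mathbb Er_j.$$
Let $z\in BV$ have compact support in $Q_T$. Testing with a mollification $z*\rho_\delta$ gives
$$\Big|\int\tau\cdot(\nabla z*\rho_\delta)\Big|=\Big|\int\tau\cdot(D^sz*\rho_\delta)\Big|\le\int(b_j*\rho_\delta)\,d|D^sz|.$$
Since $b_j$ is continuous and $b_j\le\chi_P$, letting $\delta\to0$ yields $|\int\tau\cdot\nabla z|\le|D^sz|(P)$.

*Step 3: averaging.* Extend $\tau$ by zero and set
$$\sigma_T(E,x)=T^{-n}\sum_{y\in\mathbb Z^n}\tau(E-y,x-y).$$
This field is stationary, $|\sigma_T|\le\chi_P$, and $\langle\sigma_T\rangle\cdot\nu\ge g(\nu)-C'/T$.

Let $z$ be supported in a ball $B_R$. At most $T^n$ of the cubes $y+Q_T$ contain $B_R$. At most $C_RT^{n-1}$ meet it without containing it. Hence
$$\Big|\int\sigma_T\cdot\nabla z\Big|\le|D^sz|(P)+C_RT^{-1}\|\nabla z\|_1.$$
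Take a subsequence converging weakly in $L^2(d\mathbb P\otimes dx|_Y)$. By Mazur's lemma, suitable convex combinations of its tails converge almost everywhere. By stationarity they converge, almost surely, almost everywhere in $\mathbb R^n$. By dominated convergence the limit has all the required properties. ∎

Since $g>0$, no nonzero vector is orthogonal to the means of all flows. So we can fix flows $\sigma^q$, linear in $q\in\mathbb R^n$, with $\langle\sigma^q\rangle=q$. Let $\Sigma$ be the countable family consisting of the $\sigma^q$ with $q\in\mathbb Q^n$, and one flow from Proposition 6 for each $\nu\in\mathbb Q^n$. We write $\sigma_k=\sigma(\cdot/\varepsilon_k)$.

If $v$ is admissible for $m_\ell(\xi,Q_T)$, then (4) gives $\int_{Q_T}\sigma^q\cdot\nabla v=\int_{Q_T}\sigma^q\cdot\xi$. From $|\nabla v|^2\ge2\sigma^q\cdot\nabla v-|\sigma^q|^2$ we get $f_\ell(\xi)\ge2q\cdot\xi-C|q|^2$ for all $q$. Hence $f_\ell(\xi)\ge c|\xi|^2$.

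**Lemma 7.** Let $u_k\in X(\Omega)$ converge to $u$ in the matrix, with $\|u_k\|_\infty+\|\nabla u_k\|_2$ bounded. Suppose that $\kappa_k=H\llcorner(S_{u_k}\cap P_k)$ converges weakly* to a finite measure $\kappa$. Then $u\in X(\Omega)$, and
$$g(\nu_u)H\llcorner S_u\le\kappa,\qquad\sigma_k\cdot\nabla u_k\rightharpoonup\langle\sigma\rangle\cdot\nabla u\ \text{ in }L^2\quad(\sigma\in\Sigma).$$
In particular, $\|\nabla u\|_2\le C\liminf\|\nabla u_k\|_2$.

*Proof.* By (1), $u$ is bounded. Let $\sigma\in\Sigma$ have bound $\Lambda$, and let $h$ be any subsequential weak limit of $\sigma_k\cdot\nabla u_k$. Take $\psi\in C^1(\mathbb R;[0,1])$ and $\phi\in C_c^\infty(\Omega)$. Inequality (4) is invariant under dilations. Applied to $\phi\,\psi(u_k)$, it gives
$$\Big|\int\phi\,\psi'(u_k)\,\sigma_k\cdot\nabla u_k+\int\psi(u_k)\,\sigma_k\cdot\nabla\phi\Big|\le\Lambda\int|\phi|\,d\kappa_k.$$
Since $\sigma_k$ vanishes outside $P_k$, we may replace $\psi(u_k)$ and $\psi'(u_k)$ by $\psi(u)$ and $\psi'(u)$, with an error tending to zero. In the limit, $\langle\sigma\rangle\cdot D\psi(u)$ is a measure, and
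$$
\big|\langle\sigma\rangle\cdot D\psi(u)-\psi'(u)h\,dx\big|\le\Lambda\kappa. \tag{5}
$$
Choosing $\langle\sigma\rangle=e_i$, and $\psi$ affine with nonzero slope on the range of $u$, shows that $u\in BV$.

By the chain rule, the diffuse part of the measure in (5) is $\psi'(\tilde u)\,\omega$. Here $\tilde u$ is the precise representative and
$$\omega=(\langle\sigma\rangle\cdot\nabla u-h)\,dx+\langle\sigma\rangle\cdot D^cu.$$
Using $\psi(t)=(1+\sin jt)/2$ and $\psi(t)=(1+\cos jt)/2$, we get $j|\omega|\le4\Lambda\kappa$ for every $j$. So $\omega=0$. This identifies $h$, and the choices $\langle\sigma\rangle=e_i$ give $D^cu=0$ and $\nabla u\in L^2$.

For the flows of Proposition 6, the jump part of (5) reads
$$|\psi(u^+)-\psi(u^-)|\,|\langle\sigma\rangle\cdot\nu_u|\,H\llcorner S_u\le\kappa.$$
Take the supremum over these flows and over countably many $\psi$, one rising from $0$ to $1$ across each rational interval. This gives $g(\nu_u)H\llcorner S_u\le\kappa$. Since $g>0$, we have $H(S_u)<\infty$. ∎

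## 5. The lower bound

### 5.1 Sequences without matrix cracks

**Lemma 8.** Let $u_k\in X(Y)$ be uniformly bounded, have no matrix cracks, and converge to $u$ in the matrix. Suppose that
$$G_k=\int_Y|\nabla u_k|^2+\ell\varepsilon_kH(S_{u_k})$$
is bounded. Then $u\in H^1(Y)$ and $\liminf G_k\ge\int_Yf_\ell(\nabla u)$. Moreover, $f_\ell$ is convex.

*Proof.* Lemma 7, with $\kappa=0$, gives $u\in H^1$. If $\ell=\infty$, then $u_k\rightharpoonup u$ in $H^1$ and the claims are clear. Let $\ell<\infty$. Pass to a subsequence that attains the liminf and whose energy measures converge weakly* to some $\mu$.

Almost every $x_0$ has two properties. First, $\mu$ has a finite density at $x_0$. Second, $\rho^{-n-2}\int_A|u-a|^2\to0$ as $\rho\to0$, where $A$ is the cube of side $\rho$ centred at $x_0$, and $a$ is the tangent affine function, with slope $\xi=\nabla u(x_0)$.

Let $A'$ be the concentric cube of side $(1-\eta)\rho$. Choose $\varphi\in C_c^\infty(A;[0,1])$ with $\varphi=1$ near $\overline{A'}$ and $|\nabla\varphi|\le C/(\eta\rho)$. Set
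$$w_k=a+(\varphi\chi_{P_k}+\chi_{A'}\chi_{E_k})(u_k-a).$$
Then $w_k\in X(A)$ has no matrix cracks, equals $u_k$ in $A'$, and equals $a$ near $\partial A$. Its new jumps lie in $\partial A'\cup(\partial E_k\cap A\setminus A')$. By (1) and (2),
$$
\rho^nf_\ell(\xi)\le\mu(\overline A)+C\mu(\overline A\setminus A')+C(|\xi|^2+\ell s)\eta\rho^n+\frac C{\eta^2\rho^2}\int_A|u-a|^2.
$$
Convergence in the matrix suffices for the last term, because $\nabla\varphi$ occurs only on $P_k$. Divide by $\rho^n$, let $\rho\to0$, and then let $\eta\to0$. This gives $d\mu/dx\ge f_\ell(\nabla u)$ almost everywhere, which proves the lower bound.

For convexity, let $\xi=t\xi_1+(1-t)\xi_2$. Approximate $\xi\cdot x$ uniformly by continuous laminates with gradients $\xi_1,\xi_2$ in proportions $t,1-t$. Apply Proposition 4 to them with $\beta_k=\ell\varepsilon_k+\varepsilon_k^2$. The lower bound just proved, applied to a diagonal sequence, gives $f_\ell(\xi)\le tf_\ell(\xi_1)+(1-t)f_\ell(\xi_2)$. ∎

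### 5.2 The Neumann cell problem

Put
$$f_\ell^\circ(q)=\inf_\xi\{f_\ell(\xi)-2q\cdot\xi\}.$$
This function is finite and concave, hence continuous. By convex duality,
$$f_\ell(\xi)=\sup_{q\in\mathbb Q^n}\{2q\cdot\xi+f^\circ_\ell(q)\}.$$

Fix $q\in\mathbb Q^n$, and let $\sigma=\sigma^q$ have bound $\Lambda$. For $\lambda,M\in[0,\infty]$ define
$$
N_{\lambda,M}(A)=\inf_{v\in X(A)}\Big\{\int_A|\nabla v-\sigma|^2+\lambda H(S_v)+MH(S_v\cap P)\Big\}. \tag{6}
$$
There is no boundary condition, and $0\le N_{\lambda,M}(A)\le\Lambda^2|A|$.

We use the following truncation. Let $I\subset\mathbb R$ be a finite union of bounded intervals, and put $w=\int_0^v\chi_I(t)\,dt$. Then $|w|\le|I|$, $S_w\subset S_v$ and $\nabla w=\chi_I(v)\nabla v$. Since $\sigma=0$ on $E$,
$$
\int_A|\nabla w-\sigma|^2\le\int_A|\nabla v-\sigma|^2+\Lambda^2\,|A\cap P\cap\{v\notin I\}|. \tag{7}
$$

**Lemma 9.** Let $\lambda_j$ and $M_j$ be nondecreasing sequences of finite nonnegative numbers, with limits $\ell$ and $\infty$. Then $N_{\lambda_j,M_j}(Q_T)\uparrow N_{\ell,\infty}(Q_T)$ almost surely.

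*Proof.* Only the inequality $\ge$ for the limit needs proof. Almost minimizers $v_j$ have gradients bounded in $L^2$, and $H(S_{v_j}\cap P)\to0$.

Fix $\eta>0$. Choose finitely many balls $B_i\subset P\cap Q_T$ covering $P\cap Q_T$ up to volume $\eta$. Let $c_{ij}$ be a median of $v_j$ on $B_i$. The Poincaré inequality in $BV$, applied to $\min\{(v_j-c_{ij})^\pm/R,1\}$, gives
$$|B_i\cap\{|v_j-c_{ij}|>R\}|\le C_i\Big(\frac1R\int_{B_i}|\nabla v_j|+H(S_{v_j}\cap B_i)\Big).$$
Put $I_j=\bigcup_i[c_{ij}-R,c_{ij}+R]$. For a large fixed $R$ and all large $j$, we get $|Q_T\cap P\cap\{v_j\notin I_j\}|\le2\eta$. The corresponding truncations $w_j$ are uniformly bounded. By (7), their energies exceed those of $v_j$ by at most $2\Lambda^2\eta$.

If $\ell>0$, then $H(S_{w_j})$ is bounded, and it tends to zero if $\ell=\infty$. Ambrosio's theorem on $Q_T$ gives a limit with no matrix cracks.

If $\ell=0$, apply Ambrosio's theorem on $P\cap Q_T$. The limit is a bounded $H^1$ function there. Extend it by zero, which costs nothing because $\sigma=0$ on $E$.

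In both cases lower semicontinuity gives $N_{\ell,\infty}(Q_T)\le\lim_jN_{\lambda_j,M_j}(Q_T)+2\Lambda^2\eta$. ∎

**Lemma 10.** $\displaystyle\liminf_{T\to\infty}T^{-n}\,\mathbb EN_{\ell,\infty}(Q_T)\ge\langle|\sigma|^2\rangle+f_\ell^\circ(q)$.

*Proof.* By Fatou's lemma it suffices to prove the almost sure inequality. Let $T_k$ attain $\mathcal N=\liminf T^{-n}N_{\ell,\infty}(Q_T)$, and put $\varepsilon_k=1/T_k$. Rescaled almost minimizers $u_k\in X(Y)$ have no matrix cracks, and
$$\int_Y|\nabla u_k-\sigma_k|^2+\ell\varepsilon_kH(S_{u_k})\to\mathcal N\le\Lambda^2.$$
Subtract constants so that $0$ is a median of $u_k$ on $Y\cap P_k$.

Let $u_k^R$ be the truncation of $u_k$ at $\pm R$, for $R\in\mathbb N$. By Lemmas 5 and 7, along a subsequence $u_k^R\to u^R$ in the matrix, where $u^R\in H^1(Y)$ and $\|\nabla u^R\|_2\le C$ independently of $R$.

By (1), $\theta|\{\pm u^R>\delta\}|\le\theta/2$ for every $\delta>0$. So $0$ is a median of $u^R$, and Poincaré's inequality gives $\|u^R\|_1\le C$. Hence
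$$\limsup_k|Y\cap P_k\cap\{|u_k|>R\}|\le\frac1R\lim_k\int_{Y\cap P_k}|u_k^R|\le\frac CR.$$
Apply (7) with $I=[-R,R]$ and expand the square. By (1) and Lemmas 7 and 8,
$$\mathcal N+\frac CR\ge\int_Y\big(f_\ell(\nabla u^R)-2q\cdot\nabla u^R\big)+\langle|\sigma|^2\rangle\ge f_\ell^\circ(q)+\langle|\sigma|^2\rangle.$$
Let $R\to\infty$. ∎

### 5.3 Proof of Theorem 1

It remains to prove the liminf inequality in assertion 2, and assertion 3.

Let $u_k\to u$ in the matrix with $\liminf F_k(u_k)<\infty$. Suppose first that the $u_k$ are uniformly bounded. Pass to a subsequence attaining the liminf, along which the energy measures converge weakly* to $\mu$ and the measures $\kappa_k$ converge to $\kappa\le\mu$. By Lemma 7, $u\in X(\Omega)$ and
$$\mu\ge g(\nu_u)H\llcorner S_u. \tag{8}$$

Fix a cube $A\Subset\Omega$, a vector $q\in\mathbb Q^n$ with flow $\sigma=\sigma^q$, and integers $T,M$. Fix a rational $\lambda\in[0,\ell)$, or $\lambda=0$ if $\ell=0$. For $v_k(y)=u_k(\varepsilon_ky)/\varepsilon_k$ on $A/\varepsilon_k$ we have
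$$F_k(u_k;A)=\varepsilon_k^n\Big(\int_{A/\varepsilon_k}|\nabla v_k|^2+\frac{\beta_k}{\varepsilon_k}H(S_{v_k})+\frac{1-\beta_k}{\varepsilon_k}H(S_{v_k}\cap P)\Big).$$
For large $k$ the two coefficients are at least $\lambda$ and $M$. Each point lies in at most $T^n$ of the cubes $y+Q_T$, $y\in\mathbb Z^n$. Therefore
$$F_k(u_k;A)-2\int_A\sigma_k\cdot\nabla u_k+\int_A|\sigma_k|^2\ge\frac{\varepsilon_k^n}{T^n}\sum_{y+Q_T\subset A/\varepsilon_k}N_{\lambda,M}(y+Q_T).$$
Lemma 7 and the ergodic theorem give
$$\mu(\overline A)-2\int_Aq\cdot\nabla u+|A|\langle|\sigma|^2\rangle\ge|A|\,T^{-n}\,\mathbb EN_{\lambda,M}(Q_T).$$
Let $\lambda\uparrow\ell$ and $M\uparrow\infty$, using Lemma 9 and monotone convergence. Then let $T\to\infty$, using Lemma 10. We obtain
$$\mu(\overline A)\ge\int_A\big(2q\cdot\nabla u+f_\ell^\circ(q)\big).$$
Differentiating and taking the supremum over $q\in\mathbb Q^n$ gives $\mu\ge f_\ell(\nabla u)\,dx$. This measure and the one in (8) are mutually singular. Hence
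$$\liminf F_k(u_k)\ge\mu(\Omega)\ge F^\ell(u).$$

For general $u_k$, apply this to the truncations at $\pm R$. They converge in the matrix to the truncation of $u$ and have no larger energy. Let $R\to\infty$. Monotone convergence and the lower bounds on $f_\ell$ and $g$ give $u\in GSBV^2(\Omega)$ and the same inequality. Together with Proposition 4, this proves assertion 2.

For assertion 3, take $\beta_k=\varepsilon_k^2$. The perforated energy is at most $F_k$, which gives the upper bound. Conversely, for bounded $u_k$ the perforated energy is at least
$$F_k(u_k\chi_{P_k})-\varepsilon_k^2H(\Omega\cap\partial E_k),$$
and the last term tends to zero by (1). Assertion 2 and truncation give the lower bound. ∎

## 6. Proof of Theorem 2

Condition (A) is immediate in all three cases. We check (C).

**Case (b).** Enlarge each ball by the factor $1+d/(2R)$. The resulting open annuli are disjoint, lie in $P$, and have a fixed aspect ratio. Replace $\chi_{Z_k}$ in each rescaled ball by its mean on the surrounding annulus. The trace and Poincaré inequalities are scale invariant, so the new functions are bounded in $BV$. They agree with $\chi_{Z_k}$ on $P_k$, and compactness in $BV$ gives (C).

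**Cases (a) and (c).** We first choose a set of sites $\mathcal C\subset\mathbb Z^n$ and a ball $B$ with $y+B\subset P$ for all $y\in\mathcal C$.

In case (a), let $\mathcal C=\mathbb Z^n$ and let $B$ be any ball in $P$.

In case (c), call $y$ *good* if $y+\overline Y$ contains no Poisson point. Sites are independently bad with a small probability $p$. The infinite cluster $\mathcal C$ of good sites and the unbounded vacant component exist and are unique [G, MR]. Let $B$ be the ball of radius $1/8$ concentric with $Y$. For neighbours $y,y'\in\mathcal C$, the convex hull of $y+B$ and $y'+B$ lies in $P$.

Let $Z_k$ be as in (C). Put $L=1/\varepsilon_k$ and $v=\chi_{LZ_k}$, so that $|Dv|(P)=O(L^{n-1})$. Let $a_y$ be the mean of $v$ on $y+B$. In both cases, neighbouring balls are joined inside $P$ by translates of finitely many fixed domains on which Poincaré's inequality holds. Hence
$$\sum_{y,y'\in\mathcal C,\ |y-y'|=1}|a_y-a_{y'}|=O(L^{n-1}).$$
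So, for some $t\in(\frac13,\frac23)$, only $O(L^{n-1})$ edges of $\mathcal C$ leave the set $Z=\{y\in\mathcal C:a_y>t\}$. This set lies in a ball of radius $O(L)$. Since $v$ takes only the values $0$ and $1$,
$$
|a_y-\chi_Z(y)|\le3a_y(1-a_y)=\frac3{2|B|}\int_{y+B}|v-a_y|\qquad(y\in\mathcal C). \tag{9}
$$

*Step 1: there is $Z'\subset\mathbb Z^n$, contained in a ball of radius $O(L)$, with $O(L^{n-1})$ boundary edges and $\#((Z\triangle Z')\cap\mathcal C)=o(L^n)$.*

In case (a), take $Z'=Z$. In case (c) we use a Peierls argument. Identify sites with unit cells and edges with closed faces. Split the boundary of $Z$ into connected components, called contours. Each contour $\gamma$ is a cycle mod 2. So it bounds a finite set of cells $I_\gamma$, contained in its bounding box, and $\#I_\gamma\le(\#\gamma)^n$. The set $Z$ is the symmetric difference of the $I_\gamma$.

There are at most $C_n^m$ connected sets of $m$ faces containing a given face. If more than half of the faces of such a set border a bad cell, then at least $m/(4n)$ of its at most $2m$ bordering cells are bad. This has probability at most $4^mp^{m/(4n)}$. Take $p$ so small that $4C_np^{1/(4n)}\le1/2$.

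The Borel–Cantelli lemma then gives the following, almost surely for large $L$. In every connected set of at least $\log^2L$ faces within distance $O(L)$ of the origin, at least half of the faces lie between two good cells. Call contours with at least $\log^2L$ faces *large*, and the others *small*.

A boundary face of $Z$ between two good cells is an edge of $\mathcal C$. So the large contours have $O(L^{n-1})$ faces in total. Let $Z'$ be the symmetric difference of their sets $I_\gamma$.

If $\gamma$ is small and $I_\gamma$ meets $\mathcal C$, then $\gamma$ contains an edge of $\mathcal C$, because $\mathcal C$ is infinite and connected. There are $O(L^{n-1})$ such contours. Hence $\#((Z\triangle Z')\cap\mathcal C)=O(L^{n-1}\log^{2n}L)$.

*Step 2: from $\mathcal C$ to the whole matrix.* Fix a rational $\eta>0$. Consider the countably many pairs $(W,y_0)$, where $y_0\in\mathbb Z^n$ and $W$ is a connected union of $y_0+B$ and finitely many rational balls. Say that such a pair *serves* the site $y$ if
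$$y+W\subset P,\qquad y+y_0\in\mathcal C,\qquad|P\cap(y+Y)\setminus(y+W)|<\eta.$$
Since $P$ is open and connected, almost surely some pair serves $0$. By the ergodic theorem, a finite list of pairs serves all sites except a set of density at most $\eta$.

At a served site, Poincaré's inequality on $W$ and (9) give
$$\int_{P\cap(y+Y)}|v-\chi_Z(y+y_0)|\le\eta+C_\eta|Dv|(y+W).$$
Also, $\sum_y|\chi_{Z'}(y+y_0)-\chi_{Z'}(y)|=O(L^{n-1})$ for each $y_0$ in the list. Summing over the $O(L^n)$ relevant sites and using Step 1, we get
$$\limsup_kL^{-n}\int_P|v-\chi_{Z'+Y}|\le C\eta.$$
Here $\eta$ is arbitrary. The sets $\varepsilon_k(Z'+Y)$ lie in a fixed ball and have bounded perimeter, so they are precompact in $L^1$. This proves (C). ∎

**Example (connectedness is not enough).** Let $E$ be the union of the planes $\{x_1=j\}$, $j\in\mathbb Z$, where an open disc of radius $r_j$ is removed at the centre of each unit face of the $j$-th plane. Let the $r_j$ be i.i.d., taking each of the values $\frac14,\frac15,\dots$ with positive probability. Then (A) holds and $P$ is connected.

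For two cells joined by a disc of radius $r$, the squared difference of the means of an $H^1$ function is at most $C(r)\int|\nabla v|^2$. Choose the law so that $\mathbb EC(r_0)<\infty$. Extend a competitor for $m_\ell(e_1,Q_T)$ by $x_1$. Along each row of $T+2$ cells, Cauchy–Schwarz gives
$$(T+1)^2\le2\Big(\sum_{j=0}^TC(r_j)\Big)\int_{\rm row}|\nabla v|^2.$$
Thus $f_\ell(e_1)\ge1/(2\,\mathbb EC(r_0))>0$.

On the other hand, for fixed $r>0$ the rescaled planes with $r_j\le r$ become dense. Staircases with $J$ steps on these planes approximate $x_1$ within $O(1/J)$, at cost $O(J(r^{n-1}+\beta_k))$. Letting $k\to\infty$, $r\to0$ and $J\to\infty$ shows that the Γ-limit at $u=x_1$ is zero. So Theorem 1(2) fails for this set.

## 7. Proof of Theorem 3

**Assertion 1.** The scaling law is (3). Writing $v=\xi\cdot x+z$ shows that $m_\ell(\xi,A)-|A||\xi|^2$ is an infimum of affine functions of $\xi$. So $f_\ell-|\cdot|^2$ is concave. Since $f_\ell$ is convex, $0\le D^2f_\ell\le2I$.

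Clearly $f_0\le f_\ell$. Given a competitor for $m_0(\xi,Q_T)$, replace it by $0$ on $E\cap(1,T-1)^n$ and by $\xi\cdot x$ on the rest of $E$. This gives
$$m_\ell(\xi,Q_T)\le m_0(\xi,Q_T)+\ell H(\partial E\cap Q_T)+O(T^{n-1}).$$
Hence $f_\ell\le f_0+s\ell$. Together with the scaling law, this gives continuity in $\ell$ on $[0,\infty)$.

For continuity at $\infty$, take $\Omega=Y$. By Proposition 4, choose $\varepsilon_j\le j^{-2}$ and $u_j\to\xi\cdot x$ in $L^1$ with $F_{\varepsilon_j,j\varepsilon_j}(u_j)\le f_j(\xi)+1/j$. Theorem 1 with $\ell=\infty$ gives $\lim_jf_j(\xi)\ge|\xi|^2$.

**An estimate for small cracks.** The next lemma expresses the principle that small cracks release less energy than they cost (compare [CGP]). Put $\alpha=n/(2n-1)>1/2$.

**Lemma 11.** In case (a) there is $C$, independent of $T$, with the following property. Every competitor $z$ for $f^{\rm per}_{\ell,T}$, with $S=H(S_z\cap[0,T)^n)$, satisfies
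$$\int_{Q_T}|\xi+\nabla z|^2\ge T^n|\xi|^2-C|\xi|^2\min\{S,S^{2\alpha}\}.$$

*Proof.* Let $B$ be a ball and let $\tau\in C_c^\infty(B;\mathbb R^n)$ be divergence-free. Put $G_B=\|\nabla z\|_{L^2(B)}$ and $S_B=H(S_z\cap B)$. We claim that
$$
\Big|\int_B\tau\cdot\nabla z\Big|\le C\,G_B\min\{1,S_B^\alpha\}, \tag{10}
$$
with $C$ depending only on $B$ and $\tau$. It suffices to consider $G_B>0$ and small $S_B>0$.

Put $n'=n/(n-1)$. We use the De Giorgi–Carriero–Leaci Poincaré inequality [AFP, Theorem 4.14 and Remark 4.15] with exponent $2n/(n+1)$, whose Sobolev conjugate is $2n'$. After subtracting a median, it provides a truncation $\bar z$ with
$$\|\bar z\|_{L^{2n'}(B)}\le CG_B,\qquad|B\cap\{z\ne\bar z\}|\le CS_B^{n'}.$$
Hence $|B\cap\{|z|>t\}|^{1/2}\le C\big((G_B/t)^{n'}+S_B^{n'/2}\big)$.

Let $z^t$ be the truncation of $z$ at $\pm t$. Since $\operatorname{div}\tau=0$, we have $|\int\tau\cdot\nabla z^t|\le CtS_B$. Therefore
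$$\Big|\int_B\tau\cdot\nabla z\Big|\le C\big(tS_B+G_B(G_B/t)^{n'}+G_BS_B^{n'/2}\big).$$
Take $t=G_BS_B^{\alpha-1}$. Since $(1-\alpha)n'=\alpha\le n'/2$, this proves (10).

Now choose a polygonal path in $P$ from a point $x_0$ to $x_0+e_i$. Sum the integer translates of its tangent vector measure, and mollify. This gives a smooth periodic divergence-free field $\sigma$, supported in $P$, with mean $e_i$.

Solve $\Delta w=e_i-\sigma$ with $w$ periodic. The skew matrix field $\Phi_{jl}=\partial_lw_j-\partial_jw_l$ satisfies $\operatorname{div}\Phi=e_i-\sigma$. Choose $\zeta\in C_c^\infty$ whose integer translates sum to $1$, and put $\tau=\operatorname{div}(\zeta\Phi)$. Then $\tau$ is divergence-free, is supported in some ball $B$, and
$$e_i=\sigma+\sum_{y\in\mathbb Z^n}\tau(\cdot-y).$$
Since $z$ has no matrix cracks, $\int_{Q_T}\sigma\cdot\nabla z=0$. By (10), Cauchy–Schwarz and bounded overlap,
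$$\Big|\int_{Q_T}e_i\cdot\nabla z\Big|\le C\sum_{y\in\{0,\dots,T-1\}^n}G_{y+B}\min\{1,S_{y+B}^\alpha\}\le C\|\nabla z\|_{L^2(Q_T)}\min\{S,S^{2\alpha}\}^{1/2}.$$
Expand $|\xi+\nabla z|^2$ and use Young's inequality. ∎

**Assertion 2.** If $v$ is admissible for $m_\ell(\xi,Q_T)$, then $v-\xi\cdot x$ extends to a periodic competitor. So Lemma 11 gives $f_\ell(\xi)=f^{\rm per}_{\ell,T}(\xi)=|\xi|^2$ whenever $C|\xi|^2\le\ell$.

In case (c), fix $\xi\ne0$ and $R>n\ell/|\xi|^2$. For large $T$, with positive probability $E\cap Q_T$ contains a closed ball of radius $R$. Replacing $\xi\cdot x$ by a constant on that ball lowers the energy by at least $|B_R|(|\xi|^2-n\ell/R)>0$. Hence $f_\ell(\xi)\le T^{-n}\mathbb Em_\ell(\xi,Q_T)<|\xi|^2$.

**Assertion 3.** Put $h(r)=f^{\rm per}_{\ell,T}(re_1)$, so that $h(r)\le r^2$. The competitor $z=-r(x_1-\lfloor x_1\rfloor)\chi_E$ gives $h(r)\le\theta r^2+C\ell$, and $\theta<1$. Together with the proof of assertion 2, this shows that
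$$r_0=\inf\{r>0:h(r)<r^2\}\in(0,\infty).$$
Choose $r_j\to r_0$ and competitors $r_jz_j$ with $a_jr_j^2+\ell b_j<r_j^2$, where
$$a_j=T^{-n}\int_{Q_T}|e_1+\nabla z_j|^2,\qquad b_j=T^{-n}H(S_{z_j}\cap[0,T)^n).$$
Lemma 11 gives $\ell T^nb_j<Cr_j^2(T^nb_j)^{2\alpha}$. Since $2\alpha>1$, the $b_j$ stay away from zero. Along a subsequence, $a_j\to a$ and $b_j\to b>0$, with $ar_0^2+\ell b\le r_0^2$. Thus $a<1$. Testing with $rz_j$ gives
$$h(r)\le ar^2+\ell b\le r_0^2+a(r^2-r_0^2).$$
A convex function equal to $r^2$ on $[0,r_0)$ is at least $r_0^2+2r_0(r-r_0)$. These two bounds are incompatible for $r$ slightly larger than $r_0$. So $h$ is not convex.

**Assertion 4.** Let $U_\xi=\xi\cdot x+w_\xi$, where the periodic function $w_\xi$ attains
$$\hat f(\xi)=\min_w\int_{Y\setminus K}|\xi+\nabla w|^2.$$
Truncating $w_\xi$, cutting it off near $\partial Q_T$, and setting the competitor to zero on $E$ shows that $f_0\le\hat f$.

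If $v$ is admissible for $m_\ell(\xi,Q_T)$, then $v-U_\xi$ extends $T$-periodically on $P$. The Euler–Lagrange equation for $U_\xi$ gives
$$\int_{Q_T}|\nabla v|^2=T^n\hat f(\xi)+\int_{Q_T}|\nabla v-\chi_P\nabla U_\xi|^2.$$
Hence $f_0=\hat f$. Splitting $Q_T$ into unit cells and using assertion 1, we get
$$d(\xi)\le f_\ell(\xi)-f_0(\xi)\le\ell H(\partial K),$$
where
$$d(\xi)=\inf\Big\{\int_Y|\nabla v-\chi_P\nabla U_\xi|^2+\ell H(S_v):\ v\in X(Y),\ H(S_v\cap P)=0\Big\}.$$

Let $|\xi_j|\to\infty$ and $\xi_j/|\xi_j|\to e$, and let $v_j$ be almost minimizers for $d(\xi_j)$. After adding constants, $v_j/|\xi_j|\to U_e$ in $H^1(Y\setminus K)$. Also $\nabla v_j/|\xi_j|\to0$ in $L^2(K)$. By Ambrosio's theorem, along a subsequence $\arctan(v_j/|\xi_j|)$ converges to some $w\in X(Y)$ with
$$w=\arctan U_e\text{ in }Y\setminus K,\qquad\nabla w=0\text{ in }K,\qquad H(S_w)\le\liminf H(S_{v_j}).$$
The function $w\chi_K$ is piecewise constant on a Caccioppoli partition. So its inner trace on $\partial K$ takes only countably many values, up to an $H$-null set [AFP, Theorems 4.17 and 4.23].

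The function $U_e$ is harmonic in $P$ and has zero normal derivative on each face of $K$. By reflection, it is real-analytic up to the relative interior of each face. Suppose it were constant on a subset of a face of positive measure. Then it would be constant on that face. Uniqueness for the Cauchy problem would make it constant on the connected set $P$. This contradicts $U_e(x+y)=U_e(x)+e\cdot y$ for $y\in\mathbb Z^n$.

So the two traces of $w$ differ $H$-almost everywhere on $\partial K$, and $H(S_w)\ge H(\partial K)$. It follows that $\liminf_{|\xi|\to\infty}d(\xi)\ge\ell H(\partial K)$. ∎
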